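\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\id}{\operatorname{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{On automatic continuity for Menger manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A topological group has automatic continuity if all its homomorphisms into
separable groups are continuous. We prove this property for the homeomorphism
group of every compact Menger manifold, in particular for the Menger curve and
for the universal Menger compacta of all dimensions. A universal endomorphism
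carries the result over to the monoid of continuous self-maps, which turns out
to admit exactly one second countable Hausdorff semigroup topology.
\end{abstract}

\maketitle

How much of the topology of a transformation group is forced by its
multiplication? Kallman \cite{Kal} showed that for many compact spaces the
homeomorphism group carries only one Polish group topology. A far stronger
form of rigidity is \emph{automatic continuity}: every homomorphism into a
separable topological group is continuous. If a group has this property, then
each of its abstract actions by homeomorphisms on a compact metric space, or
by isometries on a separable Banach space, is a continuous action.

Automatic continuity has been established for the homeomorphism groups of
\begin{itemize}
\item the Cantor set, the line and the circle, by Rosendal and Solecki
\cite{RosSol},
\item compact surfaces, by Rosendal \cite{Ros},
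\item all compact manifolds, by Mann \cite{Man} (see also \cite{RosSua}),
\item the universal Wa\.zewski dendrite, by Duchesne \cite{Duc},
\item stable Stone spaces, by Bestvina, Domat and Rafi \cite{BesDomRaf}.
\end{itemize}

Besides manifolds, the main examples of homogeneous, locally connected continua
of finite dimension are the universal Menger compacta $\mu^n$ and the
\emph{Menger manifolds}, which are modelled on them \cite{Bes}. The Menger
curve $\mu^1$ arises, for example, as the boundary of a random group
\cite{DahGuiPrz} and as the quotient of a projective Fra\"\i ss\'e limit
\cite{PanSol}. To our knowledge, automatic continuity has been open for all
these spaces, even for $\mu^1$. The group $\Homeo(\mu^n)$, $n\ge1$, is totally
disconnected but not zero-dimensional \cite{OveTym}. So it is not the
automorphism group of a countable structure, and it has no isotopies, whereas
the proof for manifolds rests on the deformation theorem of Edwards and Kirby
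\cite{EdwKir}.

Less is known about monoids. Building on \cite{BodPinPon}, Ch.~Pech and
M.~Pech \cite{PecPec} transferred continuity from the automorphism group of a
countable structure to its endomorphism monoid by means of a \emph{gate}. They
first factor each single map through a universal endomorphism, and then use
homogeneity to factor convergent sequences in a convergent way. With a related
method, Elliott, Jonu\v sas, Mesyan, Mitchell, Morayne and P\'eresse
\cite{EJMMMP} obtained automatic continuity for the monoid of continuous
self-maps of the Cantor set, and uniqueness of the Polish topology for that of
the Hilbert cube (see also \cite{Ell}).

We use the two-step factorization of \cite{PecPec} to
reduce the monoid to its group of units. Inside the group, an argument of
similar shape replaces the theorem of Edwards and Kirby. We factor a single
homeomorphism, with no estimate on the factors, and Effros' theorem on
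homogeneous spaces then makes the factorization continuous. The resulting
fragmentation theorem allows us to conclude by the diagonal argument of
\cite{RosSol,Ros,Man}.

In this way we show, for every compact Menger manifold $X$, that $\Homeo(X)$
has automatic continuity (Theorem~\ref{group}), that the same holds for the
monoid of continuous self-maps of $X$ (Theorem~\ref{monoid}), and that this
monoid has a unique second countable Hausdorff semigroup topology
(Theorem~\ref{unique}).

\section{Preliminaries}

\subsection{Transformation monoids on compacta}
A \emph{compactum} is a compact metric space. Its metric is denoted by $d$,
and maps between compacta are continuous. The monoid $C(X)$ of self-maps of a
compactum $X$ carries the topology of uniform convergence. Its group of units
$\Homeo(X)$ is a Polish group. A homeomorphism is \emph{supported in} a set if
it fixes every point outside that set.

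\begin{definition}[\cite{RosSol}]
A topological group $G$ is \emph{$k$-Steinhaus} if $W^k$ is a neighbourhood of
the identity whenever $W=W^{-1}$ and countably many left translates of $W$
cover $G$.
\end{definition}

\begin{proposition}[{\cite[Proposition 2]{RosSol}}]\label{steinhaus}
Every homomorphism from a $k$-Steinhaus group to a separable topological
group, Hausdorff or not, is continuous.
\end{proposition}

\begin{theorem}[Effros \cite{Eff}]\label{effros}
Let a Polish group $H$ act continuously on a Polish space, and suppose that
the orbit $Hy$ is non-meagre. Then the map $H\to Hy$, $h\mapsto hy$, is open.
\end{theorem}

\subsection{Menger manifolds}
We fix $n\ge1$. From now on a \emph{Menger manifold} is a compactum that is
locally homeomorphic to $\mu^n$.

A closed subset $Z$ of a compactum $Y$ is a \emph{Z-set} if $\id_Y$ is a
uniform limit of maps $Y\to Y\setminus Z$. Z-sets are nowhere dense, and
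closed subsets and finite unions of Z-sets are Z-sets. A \emph{Z-embedding} is
an embedding onto a Z-set.

Two maps $f,g\colon Y\to Y'$ are \emph{$(n-1)$-homotopic} if $f\alpha$ and
$g\alpha$ are homotopic for every map $\alpha$ from a compactum of dimension
at most $n-1$ to $Y$. A map with an inverse up to $(n-1)$-homotopy is an
\emph{$(n-1)$-equivalence}. As usual, $LC^{n-1}$ means locally
$(n-1)$-connected.

The next two statements contain all that we need from the theory of Menger
manifolds. The first is classical and the second is due to Bestvina. For both
see \cite[Chapters 2, 3 and 5]{Bes} and the exposition in
\cite[Chapter 4]{Chi}.

\begin{proposition}\label{extension}
Let $Y$ be an $LC^{n-1}$ compactum. For every $\varepsilon>0$ there is a
$\delta>0$ with the following property. If $T$ is a compactum of dimension at
most $n$, if $S\subseteq T$ is closed, and if $f\colon T\to Y$ and
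$g\colon S\to Y$ satisfy $d(g,f|_S)<\delta$, then $g$ has an extension
$\bar g\colon T\to Y$ with $d(\bar g,f)<\varepsilon$.
\end{proposition}

\begin{theorem}\label{bestvina}\leavevmode
\begin{enumerate}
\item\label{char} A nonempty compactum is a Menger manifold if and only if it
is $n$-dimensional and $LC^{n-1}$, and any two maps of $[0,1]^n$ into it can
be approximated by maps with disjoint images. It is homeomorphic to $\mu^n$ if
and only if, in addition, it is $(n-1)$-connected.
\item\label{approx} Every map from a compactum of dimension at most $n$ to a
Menger manifold is a uniform limit of Z-embeddings.
\item\label{class} Every $(n-1)$-equivalence between Menger manifolds is
$(n-1)$-homotopic to a homeomorphism. Every Menger manifold is
$(n-1)$-equivalent to a compact polyhedron of dimension at most $n$.
\item\label{global} If $Z$ is a Z-set in a Menger manifold $Y$, then every
Z-embedding $Z\to Y$ that is $(n-1)$-homotopic to the inclusion extends to a
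homeomorphism of $Y$.
\item\label{local} For every Menger manifold $Y$ and every $\varepsilon>0$
there is a $\delta>0$ such that each homeomorphism between Z-sets of $Y$ that
moves points less than $\delta$ extends to a homeomorphism of $Y$ that moves
points less than $\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{fill}
Let $b\colon Z\to Z'$ be a homeomorphism between Z-sets of Menger manifolds
$Y$ and $Y'$. If $b$ extends to an $(n-1)$-equivalence $Y\to Y'$, or if
$Y\cong Y'\cong\mu^n$, then $b$ extends to a homeomorphism $Y\to Y'$.
\end{corollary}
\begin{proof}
There is a homeomorphism $\theta\colon Y\to Y'$ such that $\theta|_Z$ is
$(n-1)$-homotopic to $b$. In the first case this follows from
Theorem~\ref{bestvina}\eqref{class}. In the second case any homeomorphism will
do, since all maps from $Z$ to $\mu^n$ are $(n-1)$-homotopic. Now apply
Theorem~\ref{bestvina}\eqref{global} to $\theta^{-1}b$.
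\end{proof}

\begin{lemma}\label{locality}
Let $U$ be a common open subspace of two Menger manifolds $Y$ and $Y'$. If
$Z\subseteq U$ is a Z-set in $Y$, then it is a Z-set in $Y'$.
\end{lemma}
\begin{proof}
Choose open sets $U_1,U_2$ of $Y$ with $Z\subseteq U_1$,
$\overline{U_1}\subseteq U_2$ and $\overline{U_2}\subseteq U$. Let
$\varphi\colon Y\to Y\setminus Z$ be close to the identity. By
Proposition~\ref{extension} there is a self-map $\psi$ of $Y$, close to the
identity, that equals $\varphi$ on $\overline{U_1}$ and the identity outside
$U_2$. If the approximation is good enough, then $\psi$ misses $Z$ and maps
$\overline{U_2}$ into $U$. Extend $\psi|_{\overline{U_2}}$ to $Y'$ by the
identity.
\end{proof}

\subsection{Polyhedral models}
We need a supply of submanifolds whose boundaries are Z-sets. They come from
Lefschetz's construction of Menger manifolds (cf.\ \cite[Chapter 1]{Bes} and
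\cite[Chapter 4]{Chi}). Since we impose extra conditions on it, we include the
verification.

We identify a subcomplex with its polyhedron. For a finite simplicial complex
$L$, let $L'$ be its barycentric subdivision and $L^{(n)}$ its $n$-skeleton.
The \emph{carrier} of a point is the least closed simplex containing it. Let
$T$ be a compactum of dimension at most $n$. Maps from closed subsets of $T$
to spheres of dimension at least $n$ extend over $T$. Hence, treating the
simplices from the top dimension downwards, we can \emph{push} any map
$f\colon T\to L$ into $L^{(n)}$. That is, there is a map $T\to L^{(n)}$ that
agrees with $f$ on $f^{-1}(L^{(n)})$ and sends each $z$ into the carrier of
$f(z)$.

Let $\nu(L)$ be the union of the closed simplices of $L''$ that meet
$L^{(n)}$. The following properties of derived neighbourhoods are standard
\cite[Chapter 3]{RouSan}. If $J$ is a subcomplex, then $J\cap\nu(L)=\nu(J)$.
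There is a strong deformation retraction of $\nu(L)$ onto $L^{(n)}$ during
which every point stays in its carrier. If $L$ is a PL manifold, then $\nu(L)$
is a PL manifold of the same dimension, and its boundary contains
$\partial L\cap\nu(L)$.

Put $q=2n+2$ and fix numbers $0<t_0<t_1<t_2<t_3<1/(q+1)$. Let
$P_0\subseteq\mathbb R^q$ be a compact PL $q$-manifold. Recursively we choose
a triangulation $K_i$ of $P_i$ and a subdivision $L_i$ of $K_i'$, and we put
$P_{i+1}=\nu(L_i)$. For a vertex $v$ of $K_i'$, let $x_v$ denote the
corresponding barycentric coordinate of $x\in P_i$, and let
\[
 b(v,j)=\{x\in P_i\mid x_v\ge t_j\}\qquad(0\le j\le3).
\]
The choices are subject to the following conditions, where references to
$L_{i-1}$ apply only for $i\ge1$.
\begin{enumerate}
\item[(M1)] $K_i$ has mesh less than $2^{-i}$ and subdivides the restriction
of $L_{i-1}''$ to $P_i$.
\item[(M2)] Each $b(v,j)$ is a subcomplex of $L_i$.
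\item[(M3)] The interior of each $q$-simplex of $L_{i-1}$ contains two
disjoint $q$-simplices of $L_i$ that miss $\partial P_i$.
\item[(M4)] If a subcomplex $R$ of $L_{i-1}$ is a PL manifold of dimension at
least $2n+1$, then there are two maps $R^{(n)}\to R\cap L_i^{(n)}$ that are
$2^{-i}$-close to the inclusion and have disjoint images.
\end{enumerate}
Conditions (M2)--(M4) are met by making finitely many polyhedra into
subcomplexes of $L_i$. For (M4) these are the images of two PL maps
$R^{(n)}\to\nu(R)$ in general position.

Let $X=\bigcap_iP_i$, and write $[R]=R\cap X$ for $R\subseteq\mathbb R^q$.
Since $L_i^{(n)}\subseteq L_{i+1}^{(n)}$, all these skeleta lie in $X$.

\begin{definition}
A \emph{block} of level $i$ is a nonempty subcomplex of $L_i$ that is a PL
manifold of dimension at least $2n+1$.
\end{definition}

Let $R$ be a block of level $i$ and let $m\ge i$. Then $R\cap P_m$ is a block
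of level $m$ whose boundary contains $\partial R\cap P_m$, and it is
$(n-1)$-connected if $R$ is.

\begin{lemma}\label{blocks}
Let $R$ be a block. Then $[R]$ is a Menger manifold, $[\partial R]$ is a Z-set
in $[R]$, and the inclusion $R^{(n)}\to[R]$ is an $(n-1)$-equivalence. If $R$
is $(n-1)$-connected, then $[R]\cong\mu^n$.
\end{lemma}
\begin{proof}
Let $r_m\colon P_{m+1}\to L_m^{(n)}$ be the retraction described above.
Consider first an arbitrary subcomplex $J$ of some $L_i$ and a map
$\alpha\colon S\to[J]$ with $\dim S\le n-1$. For $m\ge i$ the two deformation
retractions give a homotopy in $P_{m+1}$ from $r_m\alpha$ via $\alpha$ to
$r_{m+1}\alpha$. Its track at $z$ lies in the $L_m$-carrier of $\alpha(z)$.
Pushing it into $L_{m+1}^{(n)}$ keeps this property and does not change its
ends. The new homotopies lie in $[J]$ and converge uniformly to $\alpha$, so
their concatenation is a homotopy in $[J]$ from $r_i\alpha$ to $\alpha$. Thus
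$J^{(n)}\to[J]$ is an $(n-1)$-equivalence with inverse $r_i$. In particular,
$[J]$ is $(n-1)$-connected if $J$ is.

Now let $m$ exceed the level of $R$, and put $R_m=R\cap P_m$. The map
$r_m\colon[R]\to R_m^{(n)}\subseteq[R]$ moves points less than $2^{-m}$. As
$m$ is arbitrary, $\dim[R]=n$. Composing $r_m$ with the maps from (M4), we
approximate $\id_{[R]}$ by two maps with disjoint images. For $x\in[R]$, the
union $J$ of the simplices of $R_m$ containing $x$ is contractible, so $[J]$
is a small $(n-1)$-connected neighbourhood of $x$ in $[R]$. Hence
Theorem~\ref{bestvina}\eqref{char} applies.

It remains to treat $[\partial R]$. The boundary $\partial R_m$ is a
subcomplex of $K_m$, so it is full in $K_m'$ and in $L_m$. Let $J$ consist of
the simplices of $R_m$ that miss $\partial R_m$. Using a collar, move $[R]$
slightly into $R_m\setminus\partial R_m$. By fullness this set retracts onto
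$J$ within carriers. Apply the retraction and push the result into $J^{(n)}$.
We obtain a map $[R]\to[R]\setminus[\partial R]$ that is close to the identity
when $m$ is large.
\end{proof}

\begin{corollary}
Every nonempty Menger manifold is homeomorphic to a space $X$ of this form.
\end{corollary}
\begin{proof}
Choose a polyhedron $K$ for it by Theorem~\ref{bestvina}\eqref{class}. Let
$P_0$ be a regular neighbourhood of $K$ in $\mathbb R^q$, with $K$ a
subcomplex of $K_0$. Pushing homotopies into $L_0^{(n)}$ shows that
$K\to L_0^{(n)}$ is an $(n-1)$-equivalence. So is $L_0^{(n)}\to X$, by
Lemma~\ref{blocks}. Apply Theorem~\ref{bestvina}\eqref{class} once more.
\end{proof}

For the rest of the paper $X$ is a Menger manifold given in this way, and
$G=\Homeo(X)$. For $A\subseteq X$, the pointwise stabilizer of $A$ in $G$ is
denoted by $G_A$.

\section{Universal endomorphisms and gates}

\begin{definition}
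A map $u\in C(X)$ is \emph{universal} if every map $f\colon A\to X$ from a
compactum of dimension at most $n$ has the form $f=u\circ\iota$ for a
Z-embedding $\iota\colon A\to X$.
\end{definition}

\begin{proposition}\label{universal}
The monoid $C(X)$ contains a universal map.
\end{proposition}
\begin{proof}
Let $Q$ be the Hilbert cube. Consider all pairs $(A,f)$, where $A\subseteq Q$
is closed of dimension at most $n$ and $f\colon A\to X$. Let $S$ be the
topological sum of the spaces $A$, one for each pair. The map
$a\mapsto(f(a),a)$ extends to a map $\beta S\to X\times Q$, and
$\dim\beta S=\dim S\le n$. By Marde\v si\'c's theorem \cite{Mar}, a map from a
compact Hausdorff space of dimension at most $n$ to a compactum factors
through a compactum $T$ of dimension at most $n$. Let $p\colon T\to X$ be the
first coordinate of the resulting map $T\to X\times Q$. For every pair $(A,f)$
the induced map $A\to T$ is injective, and its composite with $p$ is $f$.

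Approximate $p$ by a Z-embedding $e\colon T\to X$. Then
$pe^{-1}\colon e(T)\to X$ is close to the inclusion. By
Proposition~\ref{extension} it extends to a map $u\colon X\to X$, and this map
is universal.
\end{proof}

\begin{definition}
A map $u\in C(X)$ is a \emph{gate} if for every convergent sequence $f_j\to f$
in $C(X)$ there are $\iota\in C(X)$ and a sequence $\kappa_j\to\id$ in $G$
such that $f=u\circ\iota$ and, for all sufficiently large $j$,
\[
 f_j=u\circ\kappa_j\circ\iota .
\]
\end{definition}

\begin{proposition}\label{gate}
Every universal map is a gate.
\end{proposition}
\begin{proof}
Let $u$ be universal and let $f_j\to f$. Put $f_\omega=f$. The map
$(x,j)\mapsto f_j(x)$ is continuous on the $n$-dimensional compactum
$X\times(\omega+1)$, so it equals $u\circ E$ for a Z-embedding $E$. The
Z-embeddings $\iota_j=E(\cdot,j)$ converge uniformly to
$\iota=E(\cdot,\omega)$. By Theorem~\ref{bestvina}\eqref{local}, for large $j$
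the maps $\iota_j\iota^{-1}$ extend to homeomorphisms $\kappa_j$ with
$\kappa_j\to\id$.
\end{proof}

\begin{remark}
These notions adapt the universal homogeneous endomorphisms and strong gate
coverings of \cite{PecPec}. Uniform limits of homeomorphisms are surjective,
so $\iota$ does not lie in the closure of $G$ and is kept as a separate fixed
factor. The same shape of factorization occurs in property~$\mathbf X$ of
\cite{EJMMMP}. The construction of $p$ is a standard use of Marde\v si\'c's
theorem. Maps with much stronger lifting properties were found by Dranishnikov
(cf.\ \cite[Chapter 4]{Chi}).
\end{remark}

\section{Fragmentation}

We now take two steps within $G$. The first is the factorization of a
single element. Note that the homeomorphism $h_1$ below is not claimed to be
close to the identity.

\begin{definition}
A \emph{splitting} of $X$ is a cover $(A,B,D,N)$ of $X$ by closed, possibly
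empty, sets such that $A\cap B=\emptyset$, the set $N$ is a Menger manifold,
and $N\cap(A\cup B\cup D)$ is a Z-set in $N$.
\end{definition}

\begin{lemma}\label{single}
Let $(A,B,D,N)$ be a splitting. Every $h\in G_D$ that is sufficiently close to
the identity agrees on $A$ with some $h_1\in G_{B\cup D}$.
\end{lemma}
\begin{proof}
If $A$ or $B$ is empty, take $h_1=\id$ or $h_1=h$, respectively. Otherwise
rescale the metric so that $d(A,B)=8$, and put $\lambda(x)=d(x,A)$. We apply
Proposition~\ref{extension} to $N$ twice. Choose $0<\eta<1/2$ such that
$2\eta$ works for $\varepsilon=1$, and then $0<\delta<\eta$ that works for
$\varepsilon=\eta$. Let $h\in G_D$ with $d(h,\id)<\delta$.

Put $Z=N\cap(A\cup B\cup D)$. The open set
$O=X\setminus(A\cup B\cup D)=N\setminus Z$ has closure $N$. Define
\[
 \tilde O=X\setminus(hA\cup B\cup D),\qquad
 \tilde N=\overline{\tilde O},\qquad \tilde Z=\tilde N\setminus\tilde O .
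\]
The open set $\{\lambda>1\}$ misses $A$ and $hA$, and the open set
$\{\lambda<7\}$ misses $B$ and $hB$. Since $hD=D$, it follows that
\begin{equation}\label{charts}
\begin{aligned}
 (\tilde N,\tilde Z)&\text{ coincides with }(N,Z)&&\text{on }\{\lambda>1\},\\
 (\tilde N,\tilde Z)&\text{ coincides with }(hN,hZ)&&\text{on }\{\lambda<7\}.
\end{aligned}
\end{equation}
So $\tilde N$ is a Menger manifold. Lemma~\ref{locality}, applied to
$\tilde Z\cap\{\lambda\ge4\}$ and to $\tilde Z\cap\{\lambda\le4\}$, shows that
$\tilde Z$ is a Z-set in $\tilde N$.

Let $b$ be equal to $h$ on $A\cup D$ and to the identity on $B\cup D$. This is
a homeomorphism from $A\cup B\cup D$ onto $hA\cup B\cup D$, and
$b(Z)=\tilde Z$ by \eqref{charts}. It suffices to extend $b|_Z$ to a
homeomorphism $N\to\tilde N$, because its union with $b$ is then the required
$h_1$. By Corollary~\ref{fill} we need only extend $b|_Z$ to an
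$(n-1)$-equivalence.

Put $T=N\cap\{\lambda\ge4\}=\tilde N\cap\{\lambda\ge4\}$ and
$\Sigma=N\cap\{\lambda=4\}$. By \eqref{charts}, both $h$ and $h^{-1}$ map
$\Sigma$ into $N$. Moreover, $h$ fixes $Z\cap\Sigma$ pointwise, as this set
lies in $D$. By the choice of $\delta$ there are maps
$\varphi,\psi\colon T\to N$, both $\eta$-close to the inclusion, such that
\[
 \varphi|_\Sigma=h|_\Sigma,\qquad \varphi|_{Z\cap T}=\id,\qquad
 \psi|_\Sigma=h^{-1}|_\Sigma .
\]
Define $f\colon N\to\tilde N$ to be $h$ on $N\cap\{\lambda\le4\}$ and
$\varphi$ on $T$. Define $g\colon\tilde N\to N$ to be $h^{-1}$ on
$\tilde N\cap\{\lambda\le4\}$ and $\psi$ on $T$. By \eqref{charts} these maps
have the stated targets. They move points less than $\eta$, and $f|_Z=b|_Z$.

Let $S$ be a compactum of dimension at most $n-1$. For $\alpha\colon S\to N$,
the maps $\alpha$ and $gf\alpha$ are $2\eta$-close.
Proposition~\ref{extension}, applied to $S\times[0,1]$ and the constant
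homotopy, shows that they are homotopic.

Finally, let $\alpha\colon S\to\tilde N$. On $\alpha^{-1}\{\lambda\le3\}$ we
have $fg\alpha=\alpha$. On $\alpha^{-1}\{\lambda\ge3\}$ both maps take values
in $N$ and are $2\eta$-close. There Proposition~\ref{extension} gives a
homotopy between them in $N$ that is constant on $\alpha^{-1}\{\lambda=3\}$
and stays $1$-close to $\alpha$. This homotopy lies in
$N\cap\{\lambda>2\}\subseteq\tilde N$. Thus $fg\alpha$ is homotopic to
$\alpha$ in $\tilde N$, and $f$ is an $(n-1)$-equivalence.
\end{proof}

The second step supplies the missing estimate. It uses that the products under
consideration form a homogeneous space.

\begin{proposition}\label{open}
Let $(A,B,D,N)$ be a splitting. Then the multiplication map
$G_{B\cup D}\times G_{A\cup D}\to G_D$ is open.
\end{proposition}
\begin{proof}
The Polish group $G_{B\cup D}\times G_{A\cup D}$ acts on the Polish space
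$G_D$ by $(a,c)\cdot h=ahc^{-1}$. With $h$ and $h_1$ as in Lemma~\ref{single}
we have $h_1^{-1}h\in G_{A\cup D}$. So the orbit of the identity has an
interior point, and is therefore open. By Theorem~\ref{effros} the map
$(a,c)\mapsto ac^{-1}$ is open.
\end{proof}

\begin{proposition}\label{fragment}
Let $V_0,\dots,V_k$ be an open cover of $X$, and let $U$ be a neighbourhood of
the identity in $G$. Every $h\in G$ that is sufficiently close to the identity
is a product $h_0\cdots h_k$, where $h_l\in U$ is supported in $V_l$.
\end{proposition}
\begin{proof}
For a set $S$ of vertices of $K_i$, let $S^*$ be the union of their closed
stars in $K_i'$. This is the derived neighbourhood of the full subcomplex of
$K_i$ spanned by $S$. So it is empty or a $q$-dimensional block, and it meets
the stars of the other vertices of $K_i$ only in its boundary.

By Lebesgue's covering lemma, for large $i$ we can partition the vertices of
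$K_i$ into sets $S_0,\dots,S_k$ such that $[\{w\}^*]\subseteq V_l$ whenever
$\{w\}^*$ meets $S_l^*$. Split $S_{l+1}\cup\dots\cup S_k$ into the set $E_l$
of those $w$ for which $\{w\}^*$ meets $S_l^*$, and the rest $F_l$. Put
\[
 A_l=[S_l^*],\quad B_l=[F_l^*],\quad
 D_l=[(S_0\cup\dots\cup S_{l-1})^*],\quad N_l=[E_l^*].
\]
By Lemma~\ref{blocks} these sets form a splitting. The elements of
$G_{B_l\cup D_l}$ are supported in $A_l\cup N_l\subseteq V_l$, and
$A_l\cup D_l=D_{l+1}$. By Proposition~\ref{open}, an element of $G_{D_l}$ that
is close enough to the identity can be written as $h_lh'$, where $h_l\in U$ is
supported in $V_l$ and $h'$ lies in any prescribed neighbourhood of the
identity of $G_{D_{l+1}}$. Since $D_{k+1}=X$ and $D_0=\emptyset$, the claim
follows by downward induction on $l$.
\end{proof}

\begin{remark}
It is essential that Lemma~\ref{single} asks $h$ to fix only $D$, and not a
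neighbourhood of $D$. This keeps $h$ and both of its factors in the one group
$G_D$, where Effros' theorem can be applied.
\end{remark}

\section{Automatic continuity}

We first show that the sets $[b(v,j)]$ can be displaced infinitely often
within slightly larger ones.

\begin{lemma}\label{wander}
Let $v$ be a vertex of $K_i'$ and let $j\in\{0,1\}$. There is a $\tau\in G$,
supported in $[b(v,j)]$, such that the sets $\tau^m[b(v,j+1)]$, $m\ge0$, are
pairwise disjoint and their diameters tend to $0$.
\end{lemma}
\begin{proof}
Put $b_0=b(v,j)$ and $b_1=b(v,j+1)$, and let $F_0$ and $F_1$ be their
frontiers in $P_i$. Then $b_0$ and $b_1$ are homothetic to the star of $v$.
The sets $F_0$ and $F_1$ are homothetic to its link, which is a PL sphere or
ball of dimension $2n+1$.

By (M3) there are disjoint $q$-simplices $b_2$ and $\Delta$ of $L_{i+1}$ in
the interior of $b_1\cap P_{i+1}$. Recursively, for $m\ge2$, choose a
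$q$-simplex $b_{m+1}$ of $L_{i+m}$ in the interior of $b_m\cap P_{i+m}$, and
put $F_m=\partial b_m$. The sets $[b_m]$ decrease to a single point $p$.

For $l<m$ let $S_{l,m}$ be the closure of $(b_l\cap P_{i+m-1})\setminus b_m$.
We have $S_{0,1}\cong F_0\times[0,1]$. For $m\ge2$ the set $S_{l,m}$ arises
from an $(n-1)$-connected $q$-manifold by deleting an open ball from its
interior, which does not affect the homotopy groups below dimension $q-1$.
Hence $b_m$, $F_m$ and $S_{l,m}$ are $(n-1)$-connected blocks. By
Lemma~\ref{blocks},
\[
 [b_m]\cong[F_m]\cong[S_{l,m}]\cong\mu^n .
\]
By the same lemma, $[F_m]$ is a Z-set in $[b_m]$, and $[F_l]$ and $[F_m]$ are
disjoint Z-sets in $[S_{l,m}]$.

Choose homeomorphisms $\varphi_m\colon[F_m]\to[F_{m+1}]$ for $m\ge1$. Using
Corollary~\ref{fill}, extend $\id_{[F_0]}\cup\varphi_1$ to a homeomorphism
$[S_{0,1}]\to[S_{0,2}]$, and extend $\varphi_m\cup\varphi_{m+1}$ to a
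homeomorphism $[S_{m,m+1}]\to[S_{m+1,m+2}]$. Together with the identity at $p$
and outside $[b_0]$, these maps define a $c\in G$ with $c[b_m]=[b_{m+1}]$ for
all $m\ge1$.

What was said about $b_2$ also holds for $\Delta$. So a homeomorphism
$[F_1]\to[\partial\Delta]$ extends, on both sides of $[F_1]$, to an $e\in G$
that is supported in $[b_0]$ and maps $[b_1]$ onto $[\Delta]$. Put
$\tau=e^{-1}ce$. Then
\[
 \tau^m[b_1]=e^{-1}c^m[\Delta]\subseteq
 e^{-1}\bigl([b_{m+1}]\setminus[b_{m+2}]\bigr),
\]
and the claim follows.
\end{proof}

The next lemma is the diagonal argument of \cite{RosSol}, which goes back to
Dixon, Neumann and Thomas \cite{DixNeuTho}.

\begin{lemma}\label{diagonal}
Let $W=W^{-1}\subseteq G$ with $G=\bigcup_{r<\omega}\gamma_rW$. Let $H\le G$
be, as an abstract group, an unrestricted direct product
$\prod_{m<\omega}H_m$. Then for some $m$ every commutator of two elements of
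$H_m$ lies in $W^8$.
\end{lemma}
\begin{proof}
For some $r$ the set $\gamma_rW\cap H$ projects onto $H_r$. Otherwise, picking
a missed coordinate for each $r$ would give an element outside all the
translates. If $x,y\in\gamma_rW$, then $x^{-1}y\in W^2$. So $W^2\cap H$ also
projects onto $H_r$.

Partition $\omega$ into infinitely many infinite sets and regroup the factors
accordingly. By the first paragraph there is an infinite set $I$ such that
$W^2\cap H$ projects onto $H_I=\prod_{m\in I}H_m$. By the same argument for
$H_I$, there is an $m\in I$ such that $W^2\cap H_I$ projects onto $H_m$.

Let $a,b\in H_m$. Choose $x\in W^2\cap H$ whose projection to $H_I$ is $a$,
and $y\in W^2\cap H_I$ whose projection to $H_m$ is $b$. Then
$aba^{-1}b^{-1}=xyx^{-1}y^{-1}\in W^8$.
\end{proof}

\begin{theorem}\label{group}
Let $X$ be a compact $\mu^n$-manifold, $n\ge1$. Then $\Homeo(X)$ is
$(24n+36)$-Steinhaus. In particular, every homomorphism from $\Homeo(X)$ to a
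separable topological group is continuous.
\end{theorem}
\begin{proof}
Let $W=W^{-1}$ be such that countably many left translates of $W$ cover $G$.
By the Baire category theorem $W$ is somewhere dense. So there is an
$\varepsilon>0$ such that the closure of $W^2$ contains every $g$ with
$d(g,\id)<\varepsilon$. Fix $i$ such that all vertex stars of $K_i'$ have
diameter less than $\varepsilon$.

For $0\le k\le q$ let $I_k$ be the set of barycentres of the $k$-simplices of
$K_i$. No two members of $I_k$ are adjacent in $K_i'$, so the sets $b(v,0)$,
$v\in I_k$, are pairwise disjoint. Let $\Lambda^k_j$ be the group of all
products $\prod_{v\in I_k}g_v$, where $g_v\in G$ is supported in $[b(v,j)]$.
We claim that
\begin{equation}\label{twelve}
 \Lambda^k_3\subseteq W^{12}.
\end{equation}

Fix $k$ and omit it from the notation. Multiplying the homeomorphisms from
Lemma~\ref{wander} over all $v\in I$, we obtain $\tau\in\Lambda_0$ for $j=0$
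and $\sigma\in\Lambda_1$ for $j=1$. Let $(g_m)_{m<\omega}$ be any sequence in
$\Lambda_1$. The homeomorphisms $\tau^mg_m\tau^{-m}$ have pairwise disjoint
supports and tend uniformly to the identity, so their infinite product is a
homeomorphism. This embeds $\prod_m\tau^m\Lambda_1\tau^{-m}$ into $G$. By
Lemma~\ref{diagonal} there is an $m$ such that all commutators of
$\tau^m\Lambda_1\tau^{-m}$ lie in $W^8$.

Every $g\in\Lambda_2$ is a commutator in $\Lambda_1$, by Anderson's trick
\cite{And}. Indeed, $\hat g=\prod_{r\ge0}\sigma^rg\sigma^{-r}$ belongs to
$\Lambda_1$, and $g=\hat g\sigma\hat g^{-1}\sigma^{-1}$. Therefore
$\tau^m\Lambda_2\tau^{-m}\subseteq W^8$.

Since $\tau^m\in\Lambda_0$, it moves points less than $\varepsilon$ and so
lies in the closure of $W^2$. The set $[b(v,2)]$ is a neighbourhood of the
compact set $[b(v,3)]$. Hence there is a $w\in W^2$ with
\[
 \tau^{-m}w[b(v,3)]\subseteq[b(v,2)]\qquad\text{for all }v\in I.
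\]
It follows that
$w\Lambda_3w^{-1}\subseteq\tau^m\Lambda_2\tau^{-m}\subseteq W^8$, which proves
\eqref{twelve}.

Every point of $P_i$ has a barycentric coordinate of size at least $1/(q+1)$.
So the open sets
\[
 V_k=\bigcup_{v\in I_k}\{x\in X\mid x_v>t_3\}\qquad(0\le k\le q)
\]
cover $X$. A homeomorphism that is supported in $V_k$ and close enough to the
identity preserves each of the disjoint compact sets $[b(v,3)]$, $v\in I_k$,
and thus belongs to $\Lambda^k_3$. By Proposition~\ref{fragment}, the set
$\Lambda^0_3\cdots\Lambda^q_3$ is a neighbourhood of the identity. By
\eqref{twelve} it is contained in $W^{12(q+1)}=W^{24n+36}$. The last assertion
follows from Proposition~\ref{steinhaus}.
\end{proof}

\begin{corollary}
Every action of $\Homeo(X)$ by homeomorphisms on a compactum, and every action
by isometries on a separable metric space, is jointly continuous.
\end{corollary}
\begin{proof}
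The homeomorphism group of a compactum with the uniform topology, and the
isometry group of a separable metric space with the pointwise topology, are
separable and act continuously.
\end{proof}

\begin{theorem}\label{monoid}
Let $X$ be a compact $\mu^n$-manifold, $n\ge1$. Then every homomorphism from
$C(X)$ to a second countable topological semigroup is continuous.
\end{theorem}
\begin{proof}
Let $\xi\colon C(X)\to M$ be such a homomorphism. The image $\xi(G)$ is a
group. The embedding $y\mapsto(y,y^{-1})$ into $M\times M$ makes it a second
countable topological group, whose topology refines the one inherited from
$M$. By Theorem~\ref{group}, the restriction $\xi|_G$ is continuous.

By Propositions~\ref{universal} and~\ref{gate} there is a gate $u$. Let
$f_j\to f$ in $C(X)$, and choose $\iota$ and $\kappa_j\to\id$ accordingly. For
large $j$ we have
\[
 \xi(f_j)=\xi(u)\,\xi(\kappa_j)\,\xi(\iota),
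\]
and the right-hand side converges to $\xi(u)\,\xi(\id)\,\xi(\iota)=\xi(f)$.
Since $C(X)$ is metrizable, $\xi$ is continuous.
\end{proof}

For the opposite inclusion of topologies we use the constant maps, as is done
in \cite{BodPinPon,PecPec,EJMMMP}.

\begin{theorem}\label{unique}
Let $X$ be a compact $\mu^n$-manifold, $n\ge1$. Then the topology of uniform
convergence is the only second countable Hausdorff semigroup topology on
$C(X)$.
\end{theorem}
\begin{proof}
Let $\mathcal T$ be such a topology. By Theorem~\ref{monoid} it is contained
in the uniform topology. Let $c_x$ be the constant map with value $x$. Then
$x\mapsto c_x$ is a continuous injection of the compact space $X$ into the
Hausdorff space $(C(X),\mathcal T)$, hence an embedding. From
$f\circ c_x=c_{f(x)}$ we see that the evaluation map
$(C(X),\mathcal T)\times X\to X$ is continuous. As $X$ is compact, this
implies that $\mathcal T$ contains the uniform topology.
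\end{proof}

\begin{corollary}
Every monoid isomorphism from $C(X)$ onto a second countable Hausdorff
topological monoid is a homeomorphism.
\end{corollary}
\begin{proof}
Pull the topology back to $C(X)$ and apply Theorem~\ref{unique}.
\end{proof}

\section{Concluding remarks}

Menger's construction also yields $n$-dimensional compacta in $\mathbb R^m$
for $n<m\le2n$, the first of which is the Sierpi\'nski carpet. These spaces
fail the general position condition of Theorem~\ref{bestvina}\eqref{char}, so
our results do not cover them. Proposition~\ref{open} shows, however, that a
factorization theorem without estimates would be enough to fragment their
homeomorphisms.

\begin{problem}
Do the homeomorphism groups of these intermediate Menger compacta have
automatic continuity?
\end{problem}

Our gate handles only unary operations, because $X^k$ has dimension greater
than $n$ for $k\ge2$.

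\begin{problem}
Is every homomorphism from the clone of continuous finitary operations on
$\mu^n$ to a second countable topological clone continuous?
\end{problem}

\end{document}
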